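\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{When Can Random Assignments Be Efficient and Envy-free without Transitivity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random assignment when preferences over lotteries need not be transitive. For skew-symmetric bilinear (SSB) utilities, Becker, Brandt, and Rammohan (2026) showed that efficiency is compatible with arbitrarily small envy, and with no envy under a condition called strict maximality. We extend their first result to all continuous and semistrictly convex preferences and strengthen its conclusion: only agents who violate strict maximality can be envious, and every envious agent receives a lottery arbitrarily close to a maximal one. The proof rests on a new representation of these preferences by concave comparison functions. Without semistrictness, efficient assignments need not exist at all. We also prove the converse of their second result. For any number of agents, a single SSB agent who violates strict maximality can be joined by expected utility maximizers so that no assignment is efficient and envy-free. This determines the largest SSB domain that contains expected utility and guarantees both properties.
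\end{abstract}

\section{Introduction}

When $n$ indivisible objects are to be divided among $n$ agents without money, fairness calls for lotteries. \citet{HZ79} showed that if the agents maximize expected (vNM) utility, then a market with equal artificial budgets yields lotteries that are efficient and envy-free. It is natural to ask how much of expected utility theory this conclusion needs.

\citet{BBR26} recently took up this question for preferences that may violate both independence and transitivity. For continuous and convex preferences, they proved that market equilibria exist and are envy-free and \emph{weakly} efficient. For the skew-symmetric bilinear (SSB) preferences of \citet{Fish82}, they obtained efficiency together with arbitrarily small envy. The envy disappears under \emph{strict maximality}, which says that every maximal lottery is strictly preferred to every non-maximal one. A three-agent example shows that some such condition is needed. These results leave two questions open. Does efficiency with small envy depend on bilinearity? And is strict maximality the right condition, or only a convenient one?

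We answer both questions. Bilinearity can be replaced by semistrict convexity, which requires that mixing a better lottery with a weakly better one gives a better lottery. For such preferences, we construct efficient assignments in which every agent either envies nobody, or violates strict maximality and is arbitrarily close to a maximal lottery (Theorem~\ref{thm:market} and Corollary~\ref{cor:main}). The second half of this guarantee is new even for SSB preferences. It also follows that some envy-free market equilibrium is a limit of efficient assignments. Our main tool is a representation theorem: continuous and semistrictly convex preferences are exactly those described by a continuous comparison function that is concave in its first argument (Theorem~\ref{thm:rep}). The extension to all continuous and convex preferences is false, because these may admit no efficient assignment.

For the second question, we show that strict maximality cannot be weakened at all among SSB preferences. Every SSB relation that violates it destroys existence in some profile in which all other agents have vNM preferences (Theorem~\ref{thm:nec}). No objects or agents have to be added. Moreover, existence fails on an open set of SSB profiles for every $n\ge3$ (Theorem~\ref{thm:open}), so it cannot be recovered by a genericity assumption.

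\subsection*{Related Work}

We use the model of \citet{BBR26}. Our Theorem~\ref{thm:market} implies their existence results (their Theorems~2, 3, and~5 and Corollaries~1 and~3). In their Remark~2, they already observe that their cost-minimizing equilibrium, and its efficiency \emph{under strict maximality}, extend beyond SSB preferences under an axiom of \citet{Fish84}. We claim no novelty for that case. Their theorem on small envy adapts an argument of \citet{CT21} and relies on the minimax theorem and on the welfare weights of \citet{ABB15}, both of which use bilinearity. \citet{Vak26} obtains weakly efficient and envy-free lotteries on much more general allocation spaces, for preferences given by concave utility functions.

Equilibria without transitivity go back to \citet{Son71} and \citet{SS75}, and equilibria in which satiated agents leave money unspent were studied by \citet{MC92}. Our fixed-point argument combines this approach with the idea of \citet{Neg60} of adjusting welfare weights according to budget deficits.

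\citet{Sha74} represented nontransitive preferences by continuous skew-symmetric functions, and our construction starts from such a function. \citet{John01} studies consumers whose skew-symmetric function is assumed to be concave in its first argument. We give up skew-symmetry and derive concavity from ordinal axioms. By contrast, transitive convex preferences need not have a concave utility function \citep{Kan77}.

\section{Preliminaries}

There is a set $N=\{1,\dots,n\}$ of agents and a set $O$ of $n$ objects. We write $\Delta$ for the set of lotteries over $O$, identify objects with degenerate lotteries, and measure distances in the $\ell_1$-norm. For $A\subseteq O$, let $x(A)=\sum_{o\in A}x(o)$. A \emph{random assignment} is a tuple $X=(x_i)_{i\in N}\in\Delta^n$ with $\sum_i x_i=\mathbf 1$, and $\M$ is the set of these tuples. Agent $i$ \emph{holds} $o$ if $x_i(o)>0$.

A preference relation is an asymmetric relation $\succ$ on $\Delta$. We write $y\succsim x$ if $x\succ y$ fails. The relation is \emph{continuous} if its graph is open in $\Delta\times\Delta$. It is \emph{convex} if the sets $U(x)=\{y: y\succ x\}$ and $W(x)=\{y:y\succsim x\}$ are convex for all $x$. A continuous and convex relation has a maximal element in every non-empty compact convex set \citep{Son71}. In particular, the compact set
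\[
M=\{m\in\Delta: m\succsim y\text{ for all }y\in\Delta\}
\]
of \emph{maximal lotteries} is non-empty. We consider two further conditions:
\begin{gather*}
m\succ y\quad\text{for all } m\in M\text{ and } y\notin M, \tag{strict maximality}\\
ty+(1-t)z\succ x\quad\text{for all } y\succ x,\ z\succsim x,\text{ and } t\in(0,1]. \tag{semistrictness}
\end{gather*}
For brevity, we call a relation \emph{semistrict} if it is continuous, convex, and satisfies the second condition.\footnote{This is the property needed in Remark~2 of \citet{BBR26}. The axiom is printed there with the premise $x\succ y\succsim z$, which for mixture weight $1$ would force transitivity.} Every continuous and semistrictly quasi-concave utility function gives a semistrict relation.

A relation is \emph{SSB} if there is a skew-symmetric bilinear function $\phi$, identified with a matrix in $\R^{O\times O}$, such that $y\succ x$ if and only if $\phi(y,x)>0$. It is \emph{vNM} if one can take $\phi(y,x)=v\cdot y-v\cdot x$ for some $v\in\R^O$. All SSB relations are semistrict, and all vNM relations satisfy strict maximality.

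Given a profile $(\succ_i)_{i\in N}$, an assignment $X$ is \emph{efficient} if no $Y\in\M$ satisfies $y_i\succsim_i x_i$ for all $i$ and $y_i\succ_i x_i$ for some $i$. It is \emph{weakly efficient} if no $Y\in\M$ satisfies $y_i\succ_i x_i$ for all $i$. Agent $i$ \emph{envies} $j$ if $x_j\succ_i x_i$, and $X$ is \emph{envy-free} if nobody envies anybody.

\section{Incompatibility without Strict Maximality}

We begin by showing that every violation of strict maximality by an SSB relation leads to an impossibility.

\begin{theorem}\label{thm:nec}
Let $\succ_1$ be an SSB relation that violates strict maximality. Then there are vNM relations $\succ_2,\dots,\succ_n$ such that no random assignment is efficient and envy-free.
\end{theorem}

The proof is given in Appendix~\ref{app:nec}. It uses two constructions, depending on whether some degenerate lottery is maximal for agent~1. In both, efficiency prevents agent~1 from receiving a maximal lottery, and at each remaining efficient assignment somebody is envious.

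The counterexample of \citet[Theorem~1]{BBR26} depends on an exact tie between two objects. Our first construction shows that ties are not the cause of the problem.

\begin{theorem}\label{thm:open}
For every $n\ge3$, the tuples $(\phi_1,\dots,\phi_n)$ of skew-symmetric matrices that admit no efficient and envy-free random assignment contain a non-empty open set.
\end{theorem}

This is also proved in Appendix~\ref{app:nec}.

\section{A Concave Representation}

To obtain efficiency, we would like to attach to each agent a marginal utility of money. This requires a cardinal description of her preferences, which the following theorem provides.

\begin{theorem}\label{thm:rep}
A preference relation is semistrict if and only if there is a continuous function $\psi\colon\Delta\times\Delta\to[-1,1]$ that is concave in its first argument and satisfies, for all $x,y\in\Delta$,
\[
\psi(y,x)>0\iff y\succ x\qquad\text{and}\qquad \psi(y,x)\ge0\iff y\succsim x .
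\]
\end{theorem}

The proof is deferred to Appendix~\ref{app:rep}. We take an arbitrary continuous representation, rescale it so that small losses weigh heavily against gains, and pass to the concave envelope. The difficulty is to find one rescaling for which the envelope has the correct sign at all reference lotteries $x$, including those near the boundary of $\Delta$.

\section{An Efficient Pseudo-Market}

Fix budgets $b_i>0$ with $\sum_i b_i=1$. A \emph{price vector} is a vector $p\in[0,1]^O$ with $\min_o p(o)=0$. Agent $i$ has the budget set and demand set
\[
B_i(p)=\{x\in\Delta:p\cdot x\le b_i\},\qquad
D_i(p)=\{x\in B_i(p): x\succsim_i y\text{ for all }y\in B_i(p)\}.
\]
A \emph{pseudo-market equilibrium} consists of $X\in\M$ and a price vector $p$ with $x_i\in D_i(p)$ for all $i$. It is \emph{cost-minimizing} if each $x_i$ is a cheapest element of $D_i(p)$. We say that $p$ \emph{supports} $x_i$ if, for all $y\in\Delta$,
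\[
y\succsim_i x_i\ \Longrightarrow\ p\cdot y\ge p\cdot x_i
\qquad\text{and}\qquad
y\succ_i x_i\ \Longrightarrow\ p\cdot y> p\cdot x_i .
\]
All random assignments have the same total cost. Hence $X$ is efficient whenever one price vector supports all of its lotteries.

Our main existence theorem says that support can be achieved for all semistrict agents. In return, some nearly satiated agents may have to leave money unspent.

\begin{theorem}\label{thm:market}
For every continuous and convex profile and every $\varepsilon>0$, there are $X\in\M$ and a price vector $p$ such that the following hold for every agent $i$.
\begin{enumerate}
\item[(i)] $x_i\in B_i(p)$.
\item[(ii)] If $\succ_i$ is semistrict, then $p$ supports $x_i$.
\item[(iii)] If $x_i\notin D_i(p)$, then $\succ_i$ is semistrict, violates strict maximality, and $\dist(x_i,M_i)\le\varepsilon$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:market}. Each semistrict agent trades off her function $\psi_i$ against money at a rate $\lambda_i$ that responds to her spending. A positive lower bound on $\lambda_i$ guarantees support, and it binds only for agents who are nearly satiated. For agents who satisfy strict maximality, the bound can be sent to zero without losing support.

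\begin{corollary}\label{cor:main}
For every semistrict profile and every $\varepsilon>0$, there is an efficient random assignment in which every envious agent violates strict maximality and receives a lottery within distance $\varepsilon$ of a maximal one.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:market} with equal budgets. The assignment is efficient by (ii). By (i), every agent can afford all assigned lotteries, so an envious agent has $x_i\notin D_i(p)$. Now use (iii).
\end{proof}

Let $\phi_i$ be any continuous function that is positive exactly on the graph of $\succ_i$, and let $\alpha>0$. Since $\phi_i(y,m)\le0$ for $m\in M_i$, uniform continuity shows that, for small $\varepsilon$, the assignment of Corollary~\ref{cor:main} satisfies $\phi_i(x_j,x_i)\le\alpha$ for all $i,j$. For SSB functions, this is Theorem~5 of \citet{BBR26}. Here, an envious agent gains at most $\alpha$ from \emph{any} lottery, whether or not somebody holds it.

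\begin{corollary}\label{cor:limit}
Every continuous and convex profile has a pseudo-market equilibrium. If the profile is semistrict, it has a cost-minimizing equilibrium whose assignment is a limit of efficient assignments. With equal budgets, these equilibria are envy-free.
\end{corollary}
\begin{proof}
Let $\varepsilon\to0$ in Theorem~\ref{thm:market} and take a subsequential limit $(X,p)$. The correspondence $D_i$ has a closed graph (Lemma~\ref{lem:demand}) and $M_i\cap B_i(p)\subseteq D_i(p)$, so $(X,p)$ is an equilibrium. With equal budgets it is envy-free, as above.

If the profile is semistrict, the approximating assignments are efficient, and (ii) gives $p\cdot x_i\le p\cdot m$ for all $m\in M_i$ in the limit. Suppose that $y\in D_i(p)$ is cheaper than $x_i$. Then $y\notin M_i$ and $p\cdot y<b_i$. Mixing a little of a better lottery into $y$ yields an affordable lottery that is better than $y$, a contradiction.
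\end{proof}

A limit of efficient assignments is weakly efficient by continuity, but the converse fails. For example, every assignment is weakly efficient as soon as one agent is completely indifferent.

Combining the positive and negative results gives the exact domain.

\begin{corollary}\label{cor:domain}
Let $\mathcal D$ be a set of SSB relations that contains all vNM relations. Every profile in $\mathcal D^n$ admits an efficient and envy-free random assignment if and only if every relation in $\mathcal D$ satisfies strict maximality.
\end{corollary}
\begin{proof}
Sufficiency follows from Corollary~\ref{cor:main} and necessity from Theorem~\ref{thm:nec}.
\end{proof}

\subsection{The Role of the Assumptions}

Semistrictness cannot be dropped from Corollary~\ref{cor:main}, whatever notion of fairness is used. The following example uses semiorders \citep{Luce56}.

\begin{proposition}\label{prop:none}
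For every $n\ge3$, there is a continuous and convex profile that admits no efficient random assignment.
\end{proposition}
\begin{proof}
Fix an object $c$, let $\delta=1/(2n)$, and let every agent prefer $y$ to $x$ if and only if $y(c)<x(c)-\delta$. This relation is continuous and convex. In any assignment, some agent $i$ has $x_i(c)\ge2\delta$, and so every other agent has at least $2\delta$ of objects other than $c$. Let $i$ pass $\delta$ of $c$ to each of two other agents in exchange for other objects. Then $i$ is strictly better off and nobody is worse off.
\end{proof}

\begin{remark}
Transitivity and strict maximality together do not replace semistrictness. Take two agents with utility $\max\{0,x(a)-\frac12\}$, as in Example~5 of \citet{BBR26}. Giving all of $a$ to an agent who has at least half of it does not hurt the other agent. So only the two deterministic assignments are efficient, and in each of them one agent has envy $\frac12$.
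\end{remark}

\begin{remark}\label{rem:beyond}
Theorem~\ref{thm:nec} does not extend to all semistrict relations. Fix an object $a$, and let $y\succ x$ whenever $y(a)>x(a)$, except when $y=a$ and $x(a)\ge\frac34$. Then $W(a)=\{y:y(a)\ge\frac34\}$ and $W(x)=\{y:y(a)\ge x(a)\}$ for $x\ne a$. This relation is semistrict, has $M=\{a\}$, and violates strict maximality. An agent with this relation who is close to $M$ has more than half of $a$ and envies nobody. By Corollary~\ref{cor:main}, such agents can be combined with any semistrict agents who satisfy strict maximality without losing efficient and envy-free assignments.
\end{remark}

\section{Conclusion and Discussion}

Efficiency with vanishing envy requires neither transitivity nor bilinearity. Continuity and semistrict convexity suffice, while continuity and convexity do not. Among SSB preferences, strict maximality is exactly the condition under which the envy can always be removed.

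Two questions remain. We have not determined the domains of exact existence among all semistrict preferences, and Remark~\ref{rem:beyond} shows that the answer differs from the SSB case. We also do not know whether Corollary~\ref{cor:main}, or a version with small envy for all agents, holds when semistrictness is assumed only for $z=x$.

\appendix

\section{Incompatibility without Strict Maximality}\label{app:nec}

Throughout this appendix, $\phi$ is the SSB function of agent~1 and $M$ is her set of maximal lotteries. Given an assignment $X$, we write $x=x_1$ and $g(o)=\phi(o,x)$. Thus $\phi(y,x)=\sum_o y(o)g(o)$ for every lottery $y$, and $\sum_o x(o)g(o)=0$.

\paragraph{First construction.}
Fix an object $d$ and a set $A\subseteq O\setminus\{d\}$. For $r\in A$, an \emph{$r$-agent} is an agent whose SSB function $\phi_r$ satisfies
\[
\phi_r(r,y)>\phi_r(d,y)>\phi_r(o,y)\qquad\text{for all } y\in\Delta\text{ and } o\notin\{r,d\}.
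\]
An example is a vNM agent with utility $2$ for $r$, $1$ for $d$, and $0$ otherwise. Consider a profile that consists of agent~1, one $r$-agent for each $r\in A$, and $n-1-|A|$ completely indifferent agents.

\begin{lemma}\label{lem:first}
If $X$ is efficient and envy-free in this profile, then one of the following holds.
\begin{enumerate}
\item[(a)] $x(A)=0$ and $x\in M$.
\item[(b)] $g(o)<0$ for all $o\notin A$, and $g(r)\le-g(d)$ for all $r\in A$, with equality only if $\supp(x)\cap A=\{r\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y\in\Delta$, let $X(y)$ give $y$ to agent~1 and $(1-y(r))r+y(r)d$ to each $r$-agent, and divide the rest equally among the indifferent agents. This is feasible because $y(d)+y(A)\le1$.

Let $x_r$ be the lottery of the $r$-agent in $X$. It has at most $1-x(r)$ of $r$. Among lotteries with this property, $(1-x(r))r+x(r)d$ is the unique maximizer of $\phi_r(\cdot,x_r)$. Since $X(x)$ does not Pareto dominate $X$, we have $x_r=(1-x(r))r+x(r)d$. As agent~1 is not envious,
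\begin{equation}\label{eq:ef}
(1-x(r))\,g(r)\le -x(r)\,g(d)\qquad\text{for all }r\in A.
\end{equation}

Let $\gamma=\max_{o\notin A}g(o)$. Obtain $y$ from $x$ by moving some probability from an object $o'\in\supp(x)$ to an object outside $A$ that attains $\gamma$. In $X(y)$, none of the agents $2,\dots,n$ is worse off than in $X$, and if $o'\in A$, the $o'$-agent is strictly better off. The sign of $\phi(y,x)$ is that of $\gamma-g(o')$. Efficiency therefore gives
\begin{equation}\label{eq:gamma}
g(o')\ge\gamma\quad\text{for all }o'\in\supp(x),\quad\text{with strict inequality if }o'\in A.
\end{equation}

If $x(A)=0$, averaging \eqref{eq:gamma} gives $\gamma\le0$, and \eqref{eq:ef} gives $g\le0$ on $A$. Hence $x\in M$. If $x(A)>0$, averaging gives $\gamma<0$. For $r\in A$, we then have
\[
x(r)\,g(r)=-\sum_{o\ne r}x(o)g(o)\le-(1-x(r))\,\gamma\le-(1-x(r))\,g(d).
\]
The first inequality is strict if agent~1 holds an object in $A\setminus\{r\}$. Adding \eqref{eq:ef} yields (b).
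\end{proof}

\begin{lemma}\label{lem:nowinner}
The conclusion of Theorem~\ref{thm:nec} holds if no degenerate lottery is maximal for agent~1.
\end{lemma}
\begin{proof}
Choose $m\in M$ with inclusion-minimal support $S$. Then $|S|\ge2$. Choose distinct $a,d\in S$ with $m(a)\le m(d)$, and use the first construction with $A=(O\setminus S)\cup\{a\}$ and vNM agents. Suppose that $X$ is efficient and envy-free.

In case (a) of Lemma~\ref{lem:first}, $x$ is a maximal lottery with support in $S\setminus\{a\}$, contrary to the choice of $S$. In case (b),
\[
0\le\phi(m,x)\le \bigl(m(d)-m(a)\bigr)g(d)+\sum_{o\in S\setminus\{a,d\}}m(o)g(o)\le0 .
\]
Equality throughout forces $S=\{a,d\}$ and $g(a)=-g(d)>0$. The equality condition in (b) and $O\setminus A=\{d\}$ give $\supp(x)\subseteq\{a,d\}$. Hence $0<g(a)=x(d)\phi(a,d)$. But then $\phi(a,m)=m(d)\phi(a,d)>0$, contradicting $m\in M$.
\end{proof}

\paragraph{Second construction.}
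We use the following theorem of \citet{ABB15}, in the form stated by \citet[Theorem~4]{BBR26}. If $X$ is efficient for the SSB functions $\phi_i$, then there are weights $\omega_i>0$ such that $\sum_i\omega_i\phi_i(y_i,x_i)\le0$ for all $Y\in\M$.

Thus $X$ maximizes this linear function of $Y$ over $\M$. Linear programming duality gives $p\in\R^O$ and $u\in\R^N$ with $\omega_i\phi_i(o,x_i)\le p(o)+u_i$, with equality whenever $i$ holds $o$. Averaging with respect to $x_i$ shows that $u_i=-p\cdot x_i$. Scale so that $\omega_1=1$, and put $w=p\cdot x$. For agent~1 and for each vNM agent $i$ with utility $v_i$, we obtain
\begin{align}
g(o)&\le p(o)-w &&\text{for all $o$, with equality if agent 1 holds $o$,}\label{eq:one}\\
\omega_i\bigl(v_i(o')-v_i(o)\bigr)&\le p(o')-p(o) &&\text{for all $o'$, if $i$ holds $o$.}\label{eq:vnm}
\end{align}
These conditions are unaffected by adding a constant to all entries of $p$.

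\begin{lemma}\label{lem:winner}
The conclusion of Theorem~\ref{thm:nec} holds if there are objects $c\in M$ and $d\notin M$ with $\phi(c,d)=0$.
\end{lemma}
\begin{proof}
Let $E=O\setminus\{c,d\}$. Since $d\notin M$, some $r\in E$ has $\phi(r,d)>0$. Name the agents $3,\dots,n$ after the objects in $E$, put $\eta=1/(10n)$, and define utilities as follows.
\[
\begin{array}{l|cccc}
 & r & E\setminus\{r\} & c & d\\\hline
\text{agent }2 & 1&1&\eta&0\\
\text{agent }r\in E&1&1-\eta&\eta&0
\end{array}
\]
Suppose that $X$ is efficient and envy-free, and take $p$ as above with $p(d)=0$. Since $c\in M$, we have $g(c)\ge0$, so $w\le p(c)$ by \eqref{eq:one}.

\medskip\noindent\textbf{Step 1:} \emph{If $x\ne d$, then $0<x(E)\le2\eta$, $x(d)>0$, and $0<w\le2\eta\,p(r)$ for all $r\in E$.}

Some vNM agent holds $d$, so \eqref{eq:vnm} gives $p(o)>0$ for all $o\ne d$. In particular, $w>0$. If $x(E)=0$, then $g(d)=x(c)\phi(d,c)=0$, contradicting $g(d)\le-w$. So $x(E)>0$, and therefore some vNM agent $i$ holds $c$. By \eqref{eq:vnm}, $p(c)\le\omega_i\eta$ and, for every $r\in E$,
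\[
p(r)\ge p(c)+\omega_i(1-2\eta)\ge\frac{1-\eta}{\eta}\,p(c)\ge\frac{p(c)}{2\eta}.
\]
Together with $w\le p(c)$, this gives $w\le2\eta\,p(r)$. As $w\ge x(E)\min_{r\in E}p(r)$, it follows that $x(E)\le2\eta$. Finally, agent~1 holds an object that costs more than $c$ while $w\le p(c)$. She must therefore hold an object that costs less than $c$, and this can only be $d$.

\medskip\noindent\textbf{Step 2:} \emph{For each $r\in E$, the lottery $x_r$ is supported on $\{r,c,d\}$ and $x_r(r)\ge9\eta$.}

Whether or not $x=d$, we have $x(E)\le2\eta$. Suppose that the prices on $E$ are not all equal, and let $r$ be a most expensive object in $E$. By \eqref{eq:vnm}, agent~2 does not hold $r$, since an equally good object is cheaper. No agent $r'\in E\setminus\{r\}$ holds $r$, since she prefers $r'$, which costs no more. Hence $x_r(r)\ge1-2\eta$, and every vNM agent values $x_r$ at least at $(1-\eta)(1-2\eta)\ge1-3\eta$. By envy-freeness, the utilities of the vNM agents sum to at least $(n-1)(1-3\eta)$. They also sum to at most $n-2+\eta$. This gives $1\le(3n-2)\eta$, which is false.

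So all prices on $E$ are equal, and by \eqref{eq:vnm}, agent $r$ holds no object in $E\setminus\{r\}$. By envy-freeness, her utility is at least her average utility for the $n$ assigned lotteries, which is at least $1/n=10\eta$. Her utility is at most $x_r(r)+\eta$, so $x_r(r)\ge9\eta$.

\medskip\noindent\textbf{Step 3:} \emph{Agent 1 is envious.}

If $x=d$, then $g(c)=g(d)=0$. For $r\in E$ with $\phi(r,d)>0$, Step~2 gives $\phi(x_r,x)=x_r(r)g(r)>0$. If $x\ne d$, then by Step~1, agent~1 holds $d$ and some $r\in E$. Thus $g(r)=p(r)-w$, $g(d)=-w$, and $g(c)\ge0>-w$. Steps~1 and~2 yield
\[
\phi(x_r,x)\ge x_r(r)\,p(r)-w\ge(9\eta-2\eta)\,p(r)>0 .
\]
In both cases, agent~1 envies agent $r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $C$ be the set of objects that belong to $M$. If $C=\emptyset$, apply Lemma~\ref{lem:nowinner}. Otherwise, note that $\phi\ge0$ on $C\times O$, and hence $\phi=0$ on $C\times C$. Suppose that $\phi(c,d)>0$ for all $c\in C$ and $d\notin C$. Then every lottery on $C$ is maximal and is strictly preferred to every lottery not supported on $C$, so strict maximality holds. As this is excluded, Lemma~\ref{lem:winner} applies.
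\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Use the first construction with $A=O\setminus\{d\}$, so that there are no indifferent agents. Require of agent~1 that $\frac12<m(d)<1$ for all $m\in M$. This is an open condition on $\phi$, because $\phi\mapsto M$ has a closed graph and $\Delta$ is compact. Being an $r$-agent is also an open condition, because it suffices to check degenerate lotteries $y$.

The condition on $\phi$ can be met. Let $\phi(a,b)=3$ and $\phi(b,d)=\phi(d,a)=1$, and let each of $a,b,d$ be strictly preferred to every further object. The lottery $\frac15a+\frac15b+\frac35d$ is maximal and is strictly preferred to every lottery not supported on $\{a,b,d\}$. A maximal lottery $m$ on $\{a,b,d\}$ satisfies $3m(b)\le m(d)\le3m(a)\le3m(b)$. Hence the maximal lottery is unique.

Now suppose that a profile in this open set has an efficient and envy-free assignment. Case (a) of Lemma~\ref{lem:first} would give $d\in M$, which is excluded. Case (b) gives, for $m\in M$,
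\[
0\le\phi(m,x)\le m(d)g(d)-(1-m(d))g(d)=(2m(d)-1)\,g(d)<0 ,
\]
a contradiction.
\end{proof}

\section{A Concave Representation}\label{app:rep}

Let $\succ$ be semistrict, and let $F$ be the complement of its graph in $\Delta\times\Delta$. In the manner of \citet{Sha74}, define
\[
k(y,x)=\dist\bigl((y,x),F\bigr)-\dist\bigl((x,y),F\bigr).
\]
This function is continuous, positive if and only if $y\succ x$, and non-negative if and only if $y\succsim x$. For $\kappa\in\R$, let $K_x(\kappa)=\conv\{y:k(y,x)\ge\kappa\}$. By convexity, $K_x(0)=W(x)$ and $K_x(\kappa)\subseteq U(x)$ for $\kappa>0$. By Carath\'eodory's theorem and compactness, the set $\{(x,\kappa,y):y\in K_x(\kappa)\}$ is closed.

\begin{lemma}\label{lem:compact}
Let $\kappa>0$.
\begin{enumerate}
\item[(a)] There is $\kappa_0\in(0,1]$ such that $k((1-t)y+tz,x)\ge\kappa_0$ for all $x,z\in\Delta$, $y\in K_x(\kappa)$, and $t\in[0,\kappa_0]$.
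\item[(b)] There is $\kappa'\in(0,\kappa/2]$ such that $k((1-t)y+tz,x)\ge\kappa'$ for all $x\in\Delta$, $y\in K_x(\kappa)$, $z\in K_x(-\kappa')$, and $t\in[0,\frac12]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Otherwise, take counterexamples for values of $\kappa_0$ or $\kappa'$ that tend to zero, and pass to a convergent subsequence. In (a), the limit has $y\in U(x)$ and $k(y,x)\le0$, which is impossible. In (b), it has $y\in U(x)$, $z\in W(x)$, $t\le\frac12$, and $k((1-t)y+tz,x)\le0$, contradicting semistrictness.
\end{proof}

The next lemma is the main step. Starting from the clearly better lotteries in a mixture, we add the remaining ones from worst to best, at most doubling the total weight in each round.

\begin{lemma}\label{lem:rescale}
For every $\kappa>0$, there is a continuous function $h_\kappa\colon\R\to[-1,1]$ that is negative on $(-\infty,0)$, zero on $[0,\kappa]$, and positive on $(\kappa,\infty)$, such that for every $x\in\Delta$ and every finite convex combination $\sum_\ell t_\ell y_\ell$ of lotteries,
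\[
\sum_\ell t_\ell\, h_\kappa\bigl(k(y_\ell,x)\bigr)>0\quad\Longrightarrow\quad\sum_\ell t_\ell y_\ell\succ x .
\]
\end{lemma}
\begin{proof}
Take $\kappa_0$ from Lemma~\ref{lem:compact}(a). For $j\ge0$, obtain $\kappa_{j+1}$ by applying Lemma~\ref{lem:compact}(b) to $\kappa_j$. Then $\kappa_j$ decreases to $0$. For $s\ge0$, let $h_\kappa(s)=\min\{\kappa_0,\max\{0,s-\kappa\}\}$. For $j\ge0$, let $h_\kappa(-\kappa_{j+1})=-2^{-j}$. Interpolate linearly between these points, and let $h_\kappa=-1$ to the left of $-\kappa_1$. The resulting function is continuous and non-decreasing, and it has the required signs.

Suppose that the sum in the statement is positive. Let $\tau$ be the total weight of the lotteries with $k(y_\ell,x)\ge\kappa$, and let $\beta_j$ be the total weight of those with $k(y_\ell,x)<-\kappa_{j+1}$. The sum is at most $\kappa_0\tau-2^{-j}\beta_j$, so
\begin{equation}\label{eq:tail}
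\tau>0\qquad\text{and}\qquad\beta_j<2^j\kappa_0\tau\quad\text{for all }j\ge0 .
\end{equation}

Arrange the lotteries along $[0,1]$, with $y_\ell$ occupying an interval of length $t_\ell$. Place those with $k(y_\ell,x)\ge\kappa$ first, and the others after them in increasing order of $k(y_\ell,x)$. Let $\bar y(s)$ be the average of this step function over $[0,s]$, and let
\[
s_j=\min\{1,\ \tau(1+2^j\kappa_0)\}.
\]
We show by induction that $k(\bar y(s_j),x)\ge\kappa_j$.

For $j=0$, this follows from Lemma~\ref{lem:compact}(a), because $\bar y(\tau)\in K_x(\kappa)$ and $(s_0-\tau)/s_0\le\kappa_0$. Assume the claim for $j$. If $s_j=1$, the claim for $j+1$ is immediate. Otherwise, $s_j>\tau+\beta_j$ by \eqref{eq:tail}, so all lotteries placed after $s_j$ satisfy $k(y_\ell,x)\ge-\kappa_{j+1}$. Their average over $[s_j,s_{j+1}]$ thus lies in $K_x(-\kappa_{j+1})$. Since $s_{j+1}\le2s_j$, Lemma~\ref{lem:compact}(b) gives the claim for $j+1$.

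For large $j$, we have $s_j=1$ and hence $\sum_\ell t_\ell y_\ell=\bar y(1)\succ x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
If $\psi$ exists, then continuity, convexity, and semistrictness follow directly from its continuity and concavity. Conversely, let $\succ$ be semistrict and define
\[
f(y,x)=\sum_{\nu\ge1}2^{-\nu}h_{1/\nu}\bigl(k(y,x)\bigr),\qquad
\psi(y,x)=\max\Bigl\{\sum_\ell t_\ell f(y_\ell,x):\sum_\ell t_\ell y_\ell=y\Bigr\},
\]
where the maximum ranges over finite convex combinations. The function $f$ is continuous, takes values in $[-1,1]$, and has the same sign as $k$. The function $\psi(\cdot,x)$ describes the upper boundary of the convex hull of the graph of $f(\cdot,x)$. This hull is compact, so the maximum is attained, and $\psi(\cdot,x)$ is concave and upper semicontinuous with values in $[-1,1]$.

\emph{Continuity.} Let $y^\nu\to y$ and $t_\nu=1-\min_{o\in\supp(y)}y^\nu(o)/y(o)$. Then $t_\nu\in[0,1]$, $t_\nu\to0$, and $y^\nu=(1-t_\nu)y+t_\nu z^\nu$ for some $z^\nu\in\Delta$. Concavity gives $\psi(y^\nu,x)\ge(1-t_\nu)\psi(y,x)-t_\nu$, so $\psi(\cdot,x)$ is also lower semicontinuous. Joint continuity now follows from the uniform continuity of $f$ and the bound
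\[
|\psi(y,x)-\psi(y,x')|\le\max_{z\in\Delta}|f(z,x)-f(z,x')|.
\]

\emph{Signs.} As $\psi\ge f$, we have $\psi(y,x)>0$ if $y\succ x$ and $\psi(y,x)\ge0$ if $y\succsim x$. For the converses, fix an optimal combination $y=\sum_\ell t_\ell y_\ell$ with positive weights. If $\psi(y,x)>0$, then $\sum_\ell t_\ell h_{1/\nu}(k(y_\ell,x))>0$ for some $\nu$, and $y\succ x$ by Lemma~\ref{lem:rescale}.

Suppose that $\psi(y,x)=0$. If some $y_\ell\succ x$, then $\psi((1-t)y+ty_\ell,x)>0$ for all $t\in(0,1]$. So $y$ lies in the closure of $U(x)$, which is contained in the closed set $W(x)$. Otherwise, all values $f(y_\ell,x)$ are non-positive and hence zero. Then $y\in W(x)$ by convexity.
\end{proof}

\section{An Efficient Pseudo-Market}\label{app:market}

The following facts about demand are standard; see \citet[Lemmas~3 and~4]{BBR26}.

\begin{lemma}\label{lem:demand}
If $\succ_i$ is continuous and convex, then $D_i$ has non-empty convex values and a closed graph.
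\end{lemma}
\begin{proof}
The compact convex set $B_i(p)$ contains a free object, so it has a maximal element. The set $D_i(p)$ is the intersection of $B_i(p)$ with the convex sets $W_i(y)$ for $y\in B_i(p)$. Let $p^\nu\to p$ and $x^\nu\to x$ with $x^\nu\in D_i(p^\nu)$. Then $x\in B_i(p)$. If some $y\in B_i(p)$ has $y\succ_i x$, we can move it slightly towards a free object and assume $p\cdot y<b_i$. For large $\nu$, we get $y\in B_i(p^\nu)$ and $y\succ_i x^\nu$, a contradiction.
\end{proof}

Let $T$ be the set of agents with semistrict preferences, and take $\psi_i$ from Theorem~\ref{thm:rep} for $i\in T$.

\begin{lemma}\label{lem:fixed}
For any numbers $\delta_i\in(0,1]$, $i\in T$, there are $X\in\M$, a price vector $p$, and rates $\lambda_i\in[\delta_i,2/b_i]$, $i\in T$, with the following properties. For $i\notin T$, we have $x_i\in D_i(p)$. For $i\in T$, we have
\begin{equation}\label{eq:lagrange}
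\psi_i(y,x_i)\le\lambda_i\,p\cdot(y-x_i)\qquad\text{for all }y\in\Delta
\end{equation}
and $p\cdot x_i\le b_i$, with $p\cdot x_i=b_i$ unless $\lambda_i=\delta_i$.
\end{lemma}
\begin{proof}
Consider the compact convex set of all triples
\[
(X,\lambda,q)\in\Delta^n\times\prod_{i\in T}[\delta_i,2/b_i]\times[0,1]^O,
\]
and write $p=q-(\min_o q(o))\mathbf 1$. Map each triple to the set of all $(X',\lambda',q')$ with
\begin{align*}
x_i'&\in D_i(p) &&\text{for } i\notin T,\\
x_i'&\in\argmax_{y\in\Delta}\ \bigl(\psi_i(y,x_i)-\lambda_i\,p\cdot y\bigr) &&\text{for } i\in T,\\
\lambda_i'&\in\argmax_{\mu\in[\delta_i,2/b_i]}\ \mu\,(p\cdot x_i-b_i) &&\text{for } i\in T,\\
q'&\in\argmax_{s\in[0,1]^O}\ s\cdot\Bigl(\sum_{i\in N} x_i-\mathbf 1\Bigr).
\end{align*}
Each objective is jointly continuous, and concave in the variable being chosen. Together with Lemma~\ref{lem:demand}, this shows that the correspondence has non-empty convex values and a closed graph. Kakutani's theorem gives a fixed point $(X,\lambda,q)$.

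Let $i\in T$. Inequality \eqref{eq:lagrange} holds because $\psi_i(x_i,x_i)=0$. If $p\cdot x_i>b_i$, then $\lambda_i=2/b_i$, and \eqref{eq:lagrange} for a free object $y$ gives $\psi_i(y,x_i)<-2$, which is impossible. If $p\cdot x_i<b_i$, then $\lambda_i=\delta_i$.

It remains to show that $X\in\M$. The entries of $\sum_i x_i-\mathbf 1$ sum to zero. If this vector is non-zero, it has a positive entry at some $o$ and a negative entry at some $o'$. Then $q(o)=1$ and $q(o')=0$, so $p(o)=1$. Hence $\sum_i p\cdot x_i\ge\sum_i x_i(o)>1=\sum_i b_i$, although no agent exceeds her budget.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:market}]
For $i\in T$, the function $x\mapsto\max_y\psi_i(y,x)$ is continuous and non-negative, and it vanishes exactly on $M_i$. By compactness, there is $\delta\in(0,1]$ such that, for all $i\in T$ and $x\in\Delta$,
\begin{equation}\label{eq:delta}
\max_{y\in\Delta}\psi_i(y,x)\le\delta\quad\Longrightarrow\quad\dist(x,M_i)\le\varepsilon .
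\end{equation}
For $\nu=1,2,\dots$, apply Lemma~\ref{lem:fixed} with $\delta_i=1/\nu$ for the agents in $T$ who satisfy strict maximality and with $\delta_i=\delta$ for the other agents in $T$. Pass to a subsequence along which the solutions $(X^\nu,p^\nu,\lambda^\nu)$ converge to some $(X,p,\lambda)$.

The limit satisfies $X\in\M$, property (i), and \eqref{eq:lagrange}. For $i\notin T$, Lemma~\ref{lem:demand} gives $x_i\in D_i(p)$. It remains to check (ii) and (iii) for $i\in T$.

\medskip\noindent\textbf{Case 1:} $\lambda_i>0$. By \eqref{eq:lagrange}, $p$ supports $x_i$. If $p\cdot x_i=b_i$, every better lottery is unaffordable, so $x_i\in D_i(p)$. If $p\cdot x_i<b_i$, then $\lambda_i^\nu$ equals its lower bound for all large $\nu$. Since $\lambda_i>0$, this bound is not $1/\nu$. So agent $i$ violates strict maximality and $\lambda_i=\delta$. As $p\in[0,1]^O$, inequality \eqref{eq:lagrange} gives $\psi_i(y,x_i)\le\delta$ for all $y$, and \eqref{eq:delta} applies.

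\medskip\noindent\textbf{Case 2:} $\lambda_i=0$. Then agent $i$ satisfies strict maximality. By \eqref{eq:lagrange}, $x_i\in M_i$, and so $x_i\in D_i(p)$. No lottery is strictly preferred to $x_i$. If $y\succsim_i x_i$, then $y\in M_i$ by strict maximality, and hence
\[
0\le\psi_i(y,x_i^\nu)\le\lambda_i^\nu\,p^\nu\cdot(y-x_i^\nu)\qquad\text{for all }\nu .
\]
Dividing by $\lambda_i^\nu>0$ and taking the limit gives $p\cdot y\ge p\cdot x_i$. Thus $p$ supports $x_i$.
\end{proof}

\end{document}
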